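\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{exam}[lem]{Example}
\newtheorem{prob}[lem]{Problem}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bj{\mathbf{1}}
\newcommand\aff{\operatorname{aff}}
\newcommand\vol{\operatorname{vol}}
\newcommand\codim{\operatorname{codim}}

\begin{document}

\title{Magic and Magilatin Squares Have Doubly Exponential Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck and Zaslavsky proved that the number of $n\times n$ magic squares with distinct positive entries is a quasipolynomial in the magic sum, whose period divides the denominator of an inside-out polytope. We prove that the period itself is doubly exponential. For all large $n$ it lies between $\exp\exp(c\sqrt n)$ and $\exp\exp((2+o(1))n\log n)$, where $c>0$ is absolute. The same holds for semimagic and magilatin squares, and a single coefficient already accounts for the lower bound. We show that the double logarithm of the denominator has order exactly $n\log n$. We also disprove the magic permutations conjecture, which concerns the constant term.
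\end{abstract}

\maketitle

\section{Magic takes its time}

We estimate how many polynomials it takes to count magic squares.

A square array of distinct positive integers is \emph{semimagic} if all rows and columns have the same sum $t$, and \emph{magic} if both main diagonals have that sum too. A \emph{magilatin} square is like a semimagic one, except that entries must differ only within a row or column. Beck and Zaslavsky \cite[Theorems 3.14 and 4.7]{MML} proved that each kind of $n\times n$ square is counted by a \emph{quasipolynomial} in $t$, that is, by a polynomial whose coefficients are periodic functions of $t$. The least common period of the coefficients is the \emph{period}. It divides the \emph{denominator} of an associated inside-out polytope \cite{IOP}. The behavior of these two numbers was left open \cite[Problem 3.2]{MML}.

The counting functions have since been computed for squares of order 3 \cite{SLS} and for magic squares of order 4 \cite{BH}. More is known about \emph{weak} squares, in which entries may repeat. Weak semimagic squares have period 1 \cite{LHDE}. Qiu, Xin, and Zhang \cite{QXZ} found the periods $\operatorname{lcm}(1,\dots,15)$ and $\operatorname{lcm}(1,\dots,17)$ for weak magic squares of orders 7 and 8. Bayer, Burcroff, McAllister, and Pai \cite{BBMP} constructed graphs whose weak magic labellings, counted by an upper bound on the labels, have arbitrarily large period. For squares with distinct entries we know of no earlier lower bound that grows with $n$.

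It is not enough to find vertices with large denominators, because the period of a rational polytope can collapse all the way to 1 \cite{MW}. The same obstacle is met in counting nonattacking chess pieces \cite{CHZ}. One has to show that the contributions of many faces do not cancel.

We do that here. For each of the three kinds of square and all large $n$,
\[
c\sqrt n\ \le\ \log\log(\text{period})\ \le\ (2n+1)\log n+1 .
\]
Thus distinctness of the entries changes the period of semimagic squares from 1 to a doubly exponential number. More precisely, for $k$ up to a constant times $\sqrt n$, we locate a coefficient whose period has double logarithm between constant multiples of $k$ and $k\log n$ (Theorem \ref{T:main}).

The proof constructs exponentially many integers $q$, each the period of a face. These integers lie so close to an extremal bound that every face of the same dimension with period divisible by $q$ has exactly one zero entry. All such faces contribute positive multiples of one sawtooth function, so nothing cancels. A Cauchy determinant then shows that the integers $q$ have a very large least common multiple.

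Two of the ideas have precedents. That facets cannot cause collapse in the second coefficient of a single polytope is a theorem of Beck, Sam, and Woods \cite{BSW}, and Lemma \ref{L:saw} is a relative of it. Bounding a least common multiple by means of a small nonzero determinant is a classical device; see Nair \cite{Nair}.

We do not find the exact period, and we do not treat the count by an upper bound on the entries. Section \ref{loose} discusses both.

\section{Faces, blocks, and one sawtooth}\label{prelim}

Throughout, $n$ is large and $X=[n]^2$ is the set of \emph{cells}. The set $\cL$ of \emph{lines} consists of the rows and columns, with or without the two main diagonals. Let $\Gamma$ be any graph on $X$ in which every row and column is a clique. Let $N^\circ(t)$ be the number of positive integer arrays that have all line sums equal to $t$ and have different entries in adjacent cells. The complete graph gives magic or semimagic squares. The smallest admissible graph, without diagonals, gives magilatin squares.

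Let $s\subseteq\bbR^X$ be the affine space in which all line sums are 1, and let $P$ be its nonnegative part. Then $d:=\dim P=n^2-|\cL|+1$. The hyperplanes $x_c=x_{c'}$, for the edges $cc'$ of $\Gamma$, induce an arrangement $\cH$ in $s$. All of them contain the \emph{center} $\frac1n\bj$, which is relatively interior to $P$. Hence $\cH$ is transverse to $P$, and inside-out theory \cite[Theorem 2.2 and Corollary 2.3]{MML} gives
\begin{equation}\label{E:mob}
(-1)^dN^\circ(-t)=\sum_u|\mu(\hat0,u)|\,E_{P\cap u}(t)=:\sum_{j=0}^d\kappa_j(t)\,t^{d-j}.
\end{equation}
Here $u$ ranges over the flats of $\cH$, the M\"obius values $\mu(\hat0,u)$ are nonzero, and $E_Q(t)=\#(tQ\cap\bbZ^X)$. The period of $N^\circ$ is the least common multiple of the periods of the $\kappa_j$.

By a \emph{face} we mean a nonempty face $F$ of one of the polytopes $P\cap u$. Its \emph{codimension} is $d-\dim F$. Its \emph{period} $p(F)$ is the least positive integer $t$ for which $t\cdot\aff F$ contains an integer point. The denominator of $(P,\cH)$ is the least common multiple of all the $p(F)$.

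We use the local formula of Berline and Vergne, which refines work of McMullen \cite{McM}.

\begin{thm}[{\cite{BV}}]\label{T:local}
For a rational polytope $Q$,
\[
E_Q(t)=\sum_F\alpha(Q,F,t)\,(\vol F)\,t^{\dim F},
\]
summed over the nonempty faces of $Q$. Here $\vol F>0$ is the relative lattice volume, and $\alpha(Q,F,t)$ depends only on the transverse cone of $tQ$ along $tF$, modulo lattice translations. In particular it is unchanged by $t\mapsto t+p(F)$.

Suppose $F$ is a facet and $\aff(tQ)$ contains an integer point. Consider the hyperplanes of $\aff(tQ)$ that are parallel to $F$ and contain integer points, and take their spacing as unit. Then $\alpha(Q,F,t)=\frac12-\delta$, where $\delta\in[0,1)$ is the distance from $tF$, in the inward direction, to the first of these hyperplanes.
\end{thm}

A \emph{zero cell} of a face is a cell whose coordinate vanishes on the whole face.

\begin{lem}[No cancellation]\label{L:saw}
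Let $q>1$ be prime to $n$. Suppose some face of codimension $j$ has period $q$. Suppose also that every face of codimension $j$ with period divisible by $q$ has period $q$ and exactly one zero cell. Then $q$ divides the period of $\kappa_j$.
\end{lem}

\begin{proof}
Put $\zeta=e^{2\pi i/q}$. It suffices to show that $\kappa_j(t)\zeta^t$ has nonzero mean value. By \eqref{E:mob} and Theorem \ref{T:local}, $\kappa_j$ is a positive combination of the functions $\alpha(P\cap u,F,t)$ with $\codim F=j$. Those with $q\nmid p(F)$ contribute nothing to the mean.

For any other, let $c$ be the zero cell. Then $F=P\cap u\cap\{x_c=0\}$. This is a facet of $P\cap u$, since $x_c\ne0$ at the center. The pairs $(\text{line sum},x_c)$, taken over the integer points $x$ of the linear span of $u$, form a subgroup of $\bbZ^2$. It contains $(n,1)$, and its members with second coordinate 0 are the multiples of $(q,0)$. So it is $\{(t,y):t\equiv ny\pmod q\}$.

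Consequently, if $t\equiv nr\pmod q$ with $0\le r<q$, then $\alpha(P\cap u,F,t)=\frac12-r/q$. This function does not depend on $u$ or $F$, and its mean against $\zeta^t$ is
\[
-q^{-2}\sum_{r=0}^{q-1}r\zeta^{nr}=\frac1{q(1-\zeta^n)}\ne0. \qedhere
\]
\end{proof}

A \emph{pattern} of a face $F$ consists of its set $Z$ of zero cells and a partition $\cB$ of $X\setminus Z$ into \emph{blocks}, such that $\aff F$ is the set of points of $s$ that vanish on $Z$ and are constant on every block. Every face has a pattern. Conversely, suppose the blocks of a partition of $X\setminus Z$ are connected in $\Gamma$, and some point of $P$ is zero on $Z$, positive elsewhere, and constant on blocks. Then these data are the pattern of a face.

A block $A$ has the incidence vector $y_A:=(|A\cap L|)_{L\in\cL}$. The period $p(F)$ is the order of $\bj$ in the group $\bbZ^{\cL}/\langle y_A:A\in\cB\rangle$. We call the characters of this group \emph{weightings}. They are the maps $a:\cL\to\bbR/\bbZ$ with
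\[
\sum_La_L\,|A\cap L|=0\quad\text{for every block }A.
\]
They form a compact group $W$. Put $\theta(a):=\sum_La_L$. By duality, and because $\dim F=|\cB|-\operatorname{rank}\{y_A\}$,
\begin{equation}\label{E:dual}
p(F)=|\theta(W)|,\qquad\codim F=n^2-|\cB|+1-\dim W .
\end{equation}
The \emph{trivial} weightings have one value on all rows, its negative on all columns, and 0 on the diagonals. They form a circle on which $\theta=0$.

\begin{lem}\label{L:det}
Let $(y_A)$ be a finite family of nonnegative integer vectors whose sum is at most $n$ in each coordinate. Suppose it has rank $\rho$ and contains $b$ bases, and $\bj$ has finite order $p$ modulo $\langle y_A\rangle$. Choose a set $I$ of $\rho$ coordinates that determine the vectors in the span, and let $\Delta(\beta)$ be the determinant of a basis $\beta$ in these coordinates. Then $p$ divides each $\Delta(\beta)$, and
\begin{equation}\label{E:det}
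pb\le\sum_\beta|\Delta(\beta)|\le\prod_{L\in I}\sum_A|y_{A,L}|\le n^\rho .
\end{equation}
\end{lem}

\begin{proof}
By Cramer's rule $\Delta(\beta)\bj$ is an integer combination of $\beta$. For the middle inequality expand the determinants. Each term occurs, up to sign, in the expanded product, and none is used twice.
\end{proof}

In particular every face has $p(F)\le n^{2n+1}$. We need one more lemma, to complete partial squares.

\begin{lem}\label{L:fill}
There is an absolute constant $\eta>0$ with the following property. Fill the first $k\le\eta n$ rows with numbers from $[0,10/n]$ so that each has sum $1$. Then the array extends to a point of $P$ whose new entries are positive, those in the first column being all equal.
\end{lem}

\begin{proof}
Complete each column to sum 1 with equal entries. These entries are $(1+O(\eta))/n$. The new rows have equal sums, which must be 1, and each diagonal has sum $1+O(\eta)$.

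To correct the main diagonal, choose at least $n/5$ disjoint pairs $\{i,i'\}$ of indices strictly between $n/2+1$ and $n$. For each, add $\delta$ at $(i,i),(i',i')$ and subtract $\delta$ at $(i,i'),(i',i)$, with a suitable $\delta=O(\eta/n)$. No other line sum changes. The mirror image of this operation corrects the other diagonal. The first column is untouched, and positivity survives if $\eta$ is small.
\end{proof}

\section{Long periods from a short chain of rows}\label{main}

\begin{thm}[Doubly exponential periods]\label{T:main}
There are absolute positive constants $\varepsilon,k_0,c$ such that the following holds for every choice of $\cL$ and $\Gamma$ as above. If $k_0\le k\le\varepsilon\sqrt n$ and $j=(k+1)(n-1)-k$, then the period $\pi_j$ of $\kappa_j$ satisfies
\[
n^{2^{\lfloor(k-2)/4\rfloor}}\le\pi_j\le\exp\bigl(2n^{20(k+1)}\bigr).
\]
For all large $n$, the period of $N^\circ$ lies between $\exp\exp(c\sqrt n)$ and $\exp(2n^{2n+1})$.
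\end{thm}

In this section $k$ and $j$ are as in the theorem, $K:=k+1$, and $m:=n-1$. Constants implied by $O(\cdot)$ are absolute, $\varepsilon$ is sufficiently small, and $k_0$ is sufficiently large.

\subsection{The chain}

Let $J$ be the set of even integers in $[4,k]$. For $Y\subseteq J$ define
\begin{equation}\label{E:q}
q_Y:=m^k\Bigl(n-k+1+\sum_{i=3}^k(-m)^{1-i}\Bigr)+n\sum_{i\in Y}m^{k+1-i}.
\end{equation}
Since $m\equiv-1\pmod n$, we have $q_Y\equiv(-1)^{k+1}\pmod n$. Also
\begin{equation}\label{E:qlarge}
q_Y\ge m^k(n-k+1)\ge(1-2k/n)\,n^K .
\end{equation}

\begin{lem}\label{L:chain}
There is a face of codimension $j$ and period $q_Y$.
\end{lem}

\begin{proof}
Let $R_1,\dots,R_k$ be the first $k$ rows and let $H$ be the first column. Put $\chi_i=1$ if $i\in Y\cup\{2\}$ and $\chi_i=0$ otherwise. Choose a cell $c_i\in R_i$, in $H$ if $\chi_i=1$ and in column $i+1$ if not. Take $Z=\{c_1\}$ and the blocks
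\begin{gather*}
A_1=R_1\setminus\{c_1\},\qquad A_i=(R_i\setminus\{c_i\})\cup\{c_{i+1}\}\quad(2\le i<k),\\
A_k=R_k\setminus\{c_k\},\qquad A_H=\{c_2\}\cup\bigl(H\setminus(R_1\cup\dots\cup R_k)\bigr).
\end{gather*}
Every other cell is a block by itself. The cells $c_i$ and $c_{i+1}$ lie in different columns, so all blocks are connected in $\Gamma$.

Let $M_Y$ be the $K\times K$ matrix of intersection sizes of the displayed blocks with the lines $R_1,\dots,R_k,H$. Its diagonal is $m,\dots,m,n-k+1$, and the other entries of any column sum to less than $k$. So there are unique values on these blocks that give the $K$ lines sum 1. The constant values $1/n$ fail only on $R_1$, and only by $1/n$. By diagonal dominance the true values are $1/n+O(1/n^2)$. Lemma \ref{L:fill} completes them to a point of $P$. Hence we have the pattern of a face.

The one-cell blocks fill an $(n-k)\times(n-1)$ rectangle. They force every weighting to vanish on all lines other than $R_1,\dots,R_k,H$, once a trivial weighting has been subtracted. The remaining conditions are
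\[
ma_1+a_H=0,\qquad(n-k+1)a_H+a_2=0,\qquad ma_i+a_{i+1}+\gamma_ia_H=0\quad(2\le i\le k),
\]
where $a_i$ is the weight of $R_i$, $a_{k+1}=0$, and $\gamma_i=1-\chi_i+\chi_{i+1}$. These equations make every weight an integer multiple of $a_1$, and their sum says that $n\theta(a)=a_1$. So $\theta$ is injective on the solutions, which number $|\det M_Y|$.

Eliminating $a_k,\dots,a_2$ gives
\[
\det M_Y=m^k\Bigl(n-k+1+\sum_{i=2}^k\gamma_i(-m)^{1-i}\Bigr)=q_Y,
\]
because for $i\in J$ the coefficient of $\chi_i$ in the parenthesis is $(-m)^{2-i}-(-m)^{1-i}=nm^{1-i}$. By \eqref{E:dual} the period is $q_Y$. Finally, $\dim W=1$ and $|\cB|=n^2-(Kn-k)+K$, so the codimension is $j$.
\end{proof}

\subsection{Special lines}

Now let $F$ be any face of codimension $j$, with a pattern $(Z,\cB)$. By \eqref{E:dual}, $n^2-|\cB|\le(K+3)n$. So at most $2(K+3)n$ cells fail to be one-cell blocks. Call a row or column \emph{light} if it contains at most $n/4$ such cells. Fewer than $8(K+3)$ rows, and fewer than $8(K+3)$ columns, are not light.

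Any two light rows meet some column in two one-cell blocks off the diagonals, so they have the same weight in every weighting. Every light column meets some light row in such a block. Therefore $W$ is the direct sum of the trivial circle and the group $W_0$ of weightings that vanish on all light rows and columns.

Call a line \emph{special} if some member of $W_0$ is nonzero on it. The number $K'$ of special lines is at most $16(K+3)+2\le20K$. Let $S$ be their union and put $\omega:=K'n-|S|$. Two lines share at most one cell, so
\[
\omega\le\binom{K'}2\le n/100.
\]
Let $\cA$ be the family of blocks that meet $S$. From now on $y_A$ has only the coordinates indexed by special lines. Then $W_0$ is the character group of $\bbZ^{K'}/\langle y_A:A\in\cA\rangle$, and $p(F)$ is the order of $\bj$ in that group. No $y_A$ is a unit vector, since that would force $W_0$ to vanish on a special line.

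Let the family $(y_A)_{A\in\cA}$ have rank $\rho$, nullity $\nu=|\cA|-\rho$, and $b$ bases. Lemma \ref{L:det} gives
\begin{equation}\label{E:pupper}
p(F)\,b\le n^\rho\le n^{20K}.
\end{equation}
We have $|\cB|\le n^2-|S|-|Z\setminus S|+|\cA|$ and $\dim W=1+K'-\rho$. Substituting these in \eqref{E:dual}, with $\codim F=K(n-1)-k$, we obtain
\begin{equation}\label{E:nu}
\nu\ge(K'-K)(n-1)-\omega+k+|Z\setminus S|.
\end{equation}

\begin{lem}\label{L:square}
Suppose $q=q_Y$ divides $p(F)$. Then $K'=|\cA|=K$, the matrix $M$ with rows $y_A$ satisfies $|\det M|=p(F)=q$, and $\theta$ is injective on $W_0$. Moreover $\omega\ge k+|Z\setminus S|$.
\end{lem}

\begin{proof}
By \eqref{E:qlarge} and \eqref{E:pupper},
\begin{equation}\label{E:b}
b\le1.01\,n^{\rho-K}.
\end{equation}
Thus $K'\ge\rho\ge K$. Suppose that $e:=K'-K\ge1$. By \eqref{E:nu}, $\nu\ge\nu_0:=e(n-1)-n/100$.

We build a chain $\cA=\cA_\rho\supset\dots\supset\cA_0=\varnothing$ in which $\cA_i$ has rank $i$. Given $\cA_i$, choose a special line that meets one of its members. The members that miss this line have rank less than $i$. Enlarge them to a maximal subfamily $\cA_{i-1}$ of rank $i-1$. The $r_i$ members left out all meet the line, so $1\le r_i\le n$. Also $\sum(r_i-1)=\nu$. Writing $b_i$ for the number of bases of $\cA_i$, we have $b_i\ge r_ib_{i-1}$, so $b\ge\prod r_i$.

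At least $e$ of the $r_i$ exceed 1, because $\nu>(e-1)(n-1)$. Suppose $e+1$ of them do. Treat the $r_i$ as real variables, confined to $[2,n]$ for these $e+1$ indices and to $[1,n]$ for the others. Decrease them until $\sum(r_i-1)=\nu_0$. Subject to this equation, the concave function $\sum\log r_i$ has a minimum at which all variables but one are at endpoints. Since $e\le20K$ is small compared with $n$, exactly $e-1$ of those equal $n$, the exceptional variable is at least $0.98n$, and some further variable equals 2. Hence $b\ge1.96\,n^e$, contrary to \eqref{E:b}.

So exactly $e$ of the $r_i$ exceed 1, and their deficits $n-r_i$ total at most $n/100$. The product of any $f$ of them is therefore at least $0.99\,n^f$. In particular $b\ge0.99\,n^e$, and \eqref{E:b} forces $\rho=K'$.

Let $i$ be the least index with $r_i>1$. Then $b_i\le b/(0.99\,n^{e-1})\le1.03\,n$. Each nonparallel pair of vectors in $\cA_i\setminus\cA_{i-1}$ extends to a basis of $\cA_i$ by members of $\cA_{i-1}$, and different pairs give different bases. As $r_i\ge0.99n$, one of these vectors is parallel to all but at most two of the others. We thus have at least $0.98n$ vectors $y_A$ that are multiples of one primitive nonnegative vector $v$.

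Their sum is at most $n$ in each coordinate. So $v$ is a $0/1$ vector and some $y_A$ equals $v$. Since $v$ is not a unit vector, $v_L=v_{L'}=1$ for two special lines $L\ne L'$. It follows that $\sum_A|y_{A,L}-y_{A,L'}|\le0.04n$. Subtracting coordinate $L'$ from coordinate $L$ changes no determinant, so the middle inequality of \eqref{E:det} yields $qb\le0.04\,n^{K'}$. But $qb\ge0.98\,n^{K'}$, a contradiction.

Hence $K'=\rho=K$, and \eqref{E:b} gives $b=1$. No $y_A$ is zero, so $\nu=0$ and $M$ is square. Now $q\mid p(F)\mid\det M$ and $0<|\det M|\le n^K<2q$, so the three numbers agree in absolute value. Then $|W_0|=|\det M|=|\theta(W_0)|$, which proves injectivity. The last assertion is \eqref{E:nu}.
\end{proof}

\subsection{Room for only one zero}

\begin{lem}\label{L:onezero}
If $q=q_Y$ divides $p(F)$, then $F$ has exactly one zero cell.
\end{lem}

\begin{proof}
\emph{Step 1: $M$ is nearly diagonal.} For each special line $L$ choose a block $A_L$ with $|A_L\cap L|$ as large as possible, and write $|A_L\cap L|=n-\lambda_L$. The column of $M$ indexed by $L$ has squared length at most $n(n-\lambda_L)$. Hadamard's inequality and \eqref{E:qlarge} give $\prod(1-\lambda_L/n)\ge(1-2k/n)^2$, so $\sum\lambda_L\le5k$.

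If $A_L=A_{L'}$ for $L\ne L'$, the difference of the two columns has length at most $10k$, whence $|\det M|\le10k\,n^{K-1}<q$. So $L\mapsto A_L$ is a bijection onto $\cA$. With the rows indexed accordingly, $M=D+E$, where $D=\operatorname{diag}(n-\lambda_L)$ and $E$ is nonnegative with zero diagonal and total entry sum at most $5k$. Thus $\det M>0$, and the series for $\operatorname{tr}\log(I+D^{-1}E)$ gives
\begin{equation}\label{E:log}
\log q=\sum_L\log(n-\lambda_L)-\frac{\tau}{n^2}+O\Bigl(\frac{k^3}{n^3}\Bigr),
\qquad\tau:=\sum_{\{L,L'\}}|A_L\cap L'|\,|A_{L'}\cap L|,
\end{equation}
where $\{L,L'\}$ runs over pairs of distinct special lines. In particular
\[
\log q=K\log n-\frac1n\sum_L\lambda_L+O(k^2/n^2).
\]
The same formulas hold for $M_Y$, whose $\lambda$'s are $1,\dots,1,k-1$. As $k^2/n\le\varepsilon^2$, comparison shows that $\sum\lambda_L=2k-1$.

Call a cell of $S$ \emph{stray} if it lies in $A_L$ for none of the special lines $L$ through it. Zero cells in $S$ are stray. Counting incidences of cells with special lines, we find
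\begin{equation}\label{E:stray}
\omega+\#\{\text{stray cells}\}=\sum_L\lambda_L=2k-1 .
\end{equation}

\emph{Step 2: different lines lose their cells differently.} The \emph{list} of a special line $L$ is the multiset that records, for each cell of $L\setminus A_L$, the block containing it, or the symbol $Z$ if it is a zero cell. No list is empty. Otherwise weight $1/n$ on that line alone would be an element of order $n$ in $W_0$, whereas $|W_0|=q$ is prime to $n$.

No two lists are equal. If $L$ and $L'$ had the same list, of size $\lambda$, then the weights $1/(n-\lambda)$ on $L$ and $-1/(n-\lambda)$ on $L'$ would form a nonzero element of $W_0$ with $\theta=0$.

\emph{Step 3: the special lines are $k$ rows and one more.} By transposing, we may assume that there are at least as many special rows as special columns. Let $h$ be the number of special lines that are not rows, so $h\le(K+2)/2$. Each of them crosses every special row, so $(K-h)h\le\omega\le2K-3$. Hence $h\le2$. Also $h\ge1$, since $\omega\ge k$.

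Suppose $h=2$, the two lines being $H$ and $H'$. Then $\omega\ge2k-2$, so at most one cell is stray. The list of a special row with no stray cell is a nonempty subset of $\{A_H,A_{H'}\}$. There are at least $K-3$ such rows, contrary to Step 2.

So there are $k$ special rows and one other special line $H$, and $\omega=k$. Lemma \ref{L:square} gives $Z\subseteq S$, and \eqref{E:stray} gives exactly $k-1$ stray cells. A special row with no stray cell has list $\{A_H\}$, so there is at most one such row. Consequently one special row has no stray cell, each of the others has exactly one, and there are no further stray cells.

A special row therefore has $\lambda=1$ or $2$. The value 2 occurs exactly when the row has a stray cell and its cell in $H$ belongs to $A_H$. Let $w\le k-1$ be the number of rows with $\lambda=2$. Then $\lambda_H=k-1-w$.

\emph{Step 4: $w=0$.} We first bound $\tau$. A pair of rows contributes only if each has its stray cell in the block of the other. Such pairs are disjoint and contribute 1 each, at most $k/2$ in all.

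Next consider a pair $\{L,H\}$. We have $|A_H\cap L|\le2$, and this number is nonzero only if $\lambda_L=2$ or the list of $L$ is $\{A_H\}$, hence for at most $w+1$ rows. Every cell of $A_L\cap H$ lies in a special row, as there are no stray cells elsewhere. If that row is not $L$, its list is $\{A_L\}$. So Step 2 gives $|A_L\cap H|\le2$. Altogether
\[
\tau\le k/2+4(w+1).
\]

The product of the diagonal entries of $M$, divided by that for $M_Y$, is
\[
\Bigl(\frac{n-2}{n-1}\Bigr)^w\,\frac{n-k+1+w}{n-k+1}=\prod_{i=1}^w\Bigl(1+\frac{k-2-i}{(n-1)(n-k+i)}\Bigr).
\]
Subtract \eqref{E:log} for $M_Y$ from \eqref{E:log} for $M$, and multiply by $n^2$. Since the value of $\tau$ for $M_Y$ is nonnegative, we get
\[
w(k-2)-\frac{w(w+1)}2-\frac k2-4(w+1)\le O(k^3/n)=O(\varepsilon^2k).
\]
The left side is concave in $w$. It equals $k/2-11$ at $w=1$ and $k^2/2-O(k)$ at $w=k-1$. So it is at least $k/4$ for $1\le w\le k-1$, which is impossible for small $\varepsilon$. Thus $w=0$.

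Now every zero cell lies in a special row whose list is $\{Z\}$, and Step 2 gives $|Z|\le1$. If $Z$ were empty, $\aff F$ would contain the center and $p(F)$ would divide $n$. Hence $|Z|=1$.
\end{proof}

\subsection{Collecting the periods}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemmas \ref{L:chain}, \ref{L:square}, and \ref{L:onezero}, Lemma \ref{L:saw} applies to every $q_Y$. So all the $q_Y$ divide $\pi_j$.

Choose disjoint sets $J_1,J_2\subseteq J$, each of size $\lfloor(k-2)/4\rfloor$, and put $V=2^{|J_1|}$. For $Y\subseteq J$ let $f(Y)=q_Y-q_\varnothing$. By \eqref{E:q} these numbers are distinct and lie in $[0,2nm^{k-3}]$. For $Y_1\subseteq J_1$ and $Y_2\subseteq J_2$ we have
\[
q_{Y_1\cup Y_2}=q_\varnothing+f(Y_1)+f(Y_2).
\]
Thus $C=(1/q_{Y_1\cup Y_2})$ is a $V\times V$ Cauchy matrix. By Cauchy's formula, $|\det C|$ is a product of $V(V-1)$ nonzero differences of values of $f$, divided by the product of the $V^2$ numbers $q_{Y_1\cup Y_2}$. Each of the latter is at least $nm^k/2$. Hence
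\[
0<|\det C|\le(4/m^3)^{V^2}\le n^{-V^2}.
\]
The matrix $\pi_jC$ is integral, so $\pi_j^V|\det C|\ge1$. That gives $\pi_j\ge n^V$. Taking $k=\lfloor\varepsilon\sqrt n\rfloor$ gives the lower bound for the period of $N^\circ$.

By Theorem \ref{T:local}, $\pi_j$ divides the least common multiple of the periods of the faces of codimension $j$. These are at most $n^{20K}$ by \eqref{E:pupper}, and every face has period at most $n^{2n+1}$. Both upper bounds now follow from Chebyshev's estimate $\operatorname{lcm}(1,\dots,x)\le e^{2x}$.
\end{proof}

\section{The denominator runs ahead}\label{denom}

For the denominator there is no cancellation to worry about, and we can find the exact order of the double logarithm.

\begin{thm}[Size of the denominator]\label{T:den}
There is an absolute constant $c>0$ such that, for all large $n$, the denominator of $(P,\cH)$ lies between $\exp(n^{cn})$ and $\exp(2n^{2n+1})$.
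\end{thm}

\begin{proof}
The upper bound was just proved. For the lower bound put $g=\lfloor n/5\rfloor$ and $k=\lfloor\eta n\rfloor$. Choose integers $\gamma_1,\dots,\gamma_{k-1}\in[1,g]$ and put $\gamma_k=3g$. Divide columns $3g+1,\dots,5g$ into two bands of $g$ columns, and assign the bands alternately to the rows.

For $i<k$ let $A_i$ consist of the $g$ cells of row $i$ in its band, together with one cell of row $i+1$ in that same band. Let $A_k$ consist of the first $\gamma_i$ cells of row $i$, for all $i\le k$. These sets are disjoint and connected in $\Gamma$. Let the other cells of the first $k$ rows be zero cells, and make every remaining cell a block.

Values $z_i$ on the $A_i$ give the first $k$ rows sum 1 if, with $z_0=0$,
\[
z_i=\frac{1-z_{i-1}-\gamma_iz_k}{g}\quad(1\le i<k),\qquad z_k=\frac{1-z_{k-1}}{3g}.
\]
The right sides map the box $[0,\frac1g]^{k-1}\times[0,\frac1{3g}]$ into itself and are positive on it. So there is a positive solution in the box. By Lemma \ref{L:fill} we have the pattern of a face $F$.

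As the $\gamma_i$ vary, $\sum_{i=1}^k\gamma_i(-g)^{i-1}$ runs through $g^{k-1}$ consecutive integers. Given a prime $\ell\le g^{k-1}$, choose the $\gamma_i$ so that $\ell$ divides this sum. Then weight $(-g)^{i-1}/\ell$ on row $i$ for $i\le k$, and 0 on all other lines, is a weighting. It has $\theta=\sigma/\ell$, where $\sigma=\sum_{i=1}^k(-g)^{i-1}$. So $\ell$ divides $p(F)$ unless $\ell\mid\sigma$. Since $0<|\sigma|\le g^k$, the denominator is at least $g^{-k}$ times the product of all primes up to $g^{k-1}$. Chebyshev's lower bound for that product completes the proof.
\end{proof}

\section{Loose ends, and a permutation that only looks magic}\label{loose}

Theorems \ref{T:main} and \ref{T:den} leave a gap between $\sqrt n$ and $n\log n$.

\begin{prob}
Does the period of $N^\circ$ equal the denominator? Does its double logarithm at least have order $n\log n$?
\end{prob}

For $3\times3$ magic squares both numbers are 18 \cite{SLS}. Our method stops at $k$ of order $\sqrt n$ because, beyond that, the size of $q_Y$ no longer determines $\sum\lambda_L$. Faces with several zero cells are then not excluded, and we cannot control the signs of their contributions.

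\begin{prob}
Is the period also doubly exponential when squares are counted by an upper bound on the entries?
\end{prob}

In that count a large block can split between the two bounds without loss of dimension, so an analog of Lemma \ref{L:saw} would not suffice.

We end with the constant term. In \cite{MML} its absolute value is shown to be the number of \emph{magic permutations}, the orderings of the cells that are realized by magic squares. Given an ordering, say that a line $L'$ \emph{dominates} a line $L$ if, for each $i$, the $i$th cell of $L$ comes no later than the $i$th cell of $L'$. Conjecture 3.7 of \cite{MML} asserts that an ordering is magic whenever no line dominates another. That is false.

\begin{exam}[A counterexample of order 4]
The array
\[
\begin{array}{|c|c|c|c|}\hline
10&32&19&39\\\hline
37&20&30&13\\\hline
32&10&40&18\\\hline
21&38&11&30\\\hline
\end{array}
\]
has all ten line sums equal to 100, and its ten lines carry different sets of entries. Order the cells by increasing entry, breaking ties so that $(1,1)$ precedes $(3,2)$ and $(4,4)$ precedes $(2,3)$. If one line dominated another, equality of their sums would force them to carry the same entries. So no line dominates another.

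A square realizing this ordering has $x_{11}+x_{44}<x_{32}+x_{23}$. But in every $4\times4$ magic square, the two diagonals and the two middle rows, minus the two outer columns, cover each of the four central cells twice and nothing else. So the central cells add up to the magic sum. Comparison with the main diagonal gives $x_{11}+x_{44}=x_{32}+x_{23}$. The ordering is therefore not magic.
\end{exam}

\end{document}
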